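\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ARV}{\mathsf{ARV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal A}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fold}[1]{#1^{\mathsf F}}
\newcommand{\unfold}[1]{#1^{\mathsf U}}

\title{A short proof for the exact region of the\\ Average Rectangular Volume and Spearman's rho}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
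The average rectangular volume ($\ARV$) of a bivariate copula is the mean mass
that it gives to a random axis-parallel rectangle. Anzilli and Durante have
found all pairs of values that $\ARV$ and Spearman's rho can take together: the
upper boundary of this region is made of three arcs, each traced by a family of
singular copulas. We give a short, self-contained proof of their theorem. The
three families are obtained from one construction, a chain of nested intervals,
and their optimality follows from one inequality, which is proved by reading off
the sign of a first derivative in three ranges. The key observation is that the
product of the two coordinates is monotone along the folded support. The same
argument shows that each point of the upper boundary is attained by only one
copula.
\end{abstract}

\section{Introduction}\label{sec:intro}

A bivariate copula spreads a unit mass over the unit square. The mass that it
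puts, on average, in a randomly chosen axis-parallel rectangle is its
\emph{average rectangular volume} ($\ARV$), an index that Anzilli and Durante
\cite{ADa} defined in the wider setting of aggregation functions. This index is
blind to the sign of the dependence, and one would like to know which values it
can take together with Spearman's rho.

The set of joint values of two functionals of a copula is called their
\emph{exact region}. For Kendall's tau and Spearman's rho it was found in
\cite{SPT}. The regions that Spearman's rho forms with Spearman's footrule and
with Gini's gamma were recently obtained by optimal transport \cite{AR,ARS}.

For $\ARV$ and $\rho$, the problem was solved by Anzilli and Durante in
\cite[Theorem~4.1]{ADc}, after partial results in \cite{ADa,ADb}. Their proof
folds the square, turns the supporting lines of the region into transport
problems, and exhibits Kantorovich potentials for three families of copulas. The
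hard part is to show that the duality slack is non-negative. For the first
family this is done by factorizing the slack on blocks and estimating a
quadratic polynomial in two variables \cite[Section~A.2]{ADc}. For the other
two, a second potential is built and the local minima of the sections of the
slack are classified. This requires following both roots of a quadratic
through five intervals and across their junctions \cite[Section~A.3]{ADc}.

Here we prove the full theorem (Theorem~\ref{thm:main}) without either analysis.
After folding, each extremal copula fixes the points of an interval $[0,b]$ and
matches the lower half $[b,m]$ of $[b,1]$ with the upper half $[m,1]$ through a
map $\tau$. We cut the square at $b$ and at the midpoint $m$, rather than at the
junctions of the support. Three facts, common to all the families, then
determine the sign of the slack.
\begin{enumerate}[label=(\arabic*)]
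\item The sets $\{\tau\ge t\}$ are nested intervals whose endpoints mark the
sign changes of the derivative of the slack. This settles the range $[m,1]$.
\item The product $s\tau(s)$ is increasing. Hence the slack is quasi-concave in
each variable on $[b,m]^2$, and is controlled there by its values at the corners.
\item On $[0,b]$ the slack decreases towards the diagonal.
\end{enumerate}
Fact (2) is the main new point, since it makes the second root irrelevant. The
inequalities obtained are strict, so that we also get uniqueness of the extremal
copulas (Corollary~\ref{cor:unique}), which is not stated in \cite{ADc}. We need
neither the compactness of the class of copulas nor closed formulas for the
coordinates of the two non-polynomial arcs.

No result of \cite{ADc} is assumed, but much is borrowed from it: the statement,
the extremal copulas, the folding, the use of weak duality with the
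factorization \eqref{eq:factor}, and the polynomial $P$ with its role as a
matching condition. Folding and a glued potential also appear in \cite{ARS}. The
idea behind (1) is the nestedness criterion of Chiappori, McCann and Pass
\cite{CMP}. Optimal couplings formed by a diagonal and an anti-diagonal block go
back to Uckelmann \cite{Uck}, for costs that depend on $s+t$; see also
\cite[Theorem~6]{BISTT}.

Section~\ref{sec:prelim} fixes the notation and describes the folding.
Section~\ref{sec:families} builds the three families, Section~\ref{sec:main}
states the theorem, and Section~\ref{sec:conclusions} collects some remarks. The
proof of the theorem is in Appendix~\ref{app:proof}.

\section{Preliminary definitions and properties}\label{sec:prelim}

We regard a copula as a probability measure on $[0,1]^2$ with uniform margins
\cite{DS}, and denote the class of all copulas by $\mathcal C$. If
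$(U,V)\sim C$, Spearman's rho is
\[
\rho(C)=12\,\E[UV]-3=3\,\E[(2U-1)(2V-1)].
\]

\begin{definition}[\cite{ADa}]
The \emph{average rectangular volume} $\ARV(C)$ is the expected $C$-measure of
$[x_1,y_1]\times[x_2,y_2]$, where $(x_1,y_1)$ and $(x_2,y_2)$ are independent
and uniform on the triangle $\{0\le x\le y\le1\}$.
\end{definition}

Each side of this rectangle contains a given point $u$ with probability
$2u(1-u)$, so Fubini's theorem gives $\ARV(C)=4\,\E[U(1-U)V(1-V)]$. Both
functionals are affine in $C$. The \emph{flip} $(U,V)\mapsto(U,1-V)$ keeps
$\ARV$ and turns $\rho$ into $-\rho$. Therefore the region
\[
\A=\{(\ARV(C),\rho(C)):C\in\mathcal C\}
\]
is convex and symmetric about the horizontal axis.

\begin{definition}[\cite{ADc}]
The \emph{folded copula} $\fold C$ is the law of $(S,T)=(|2U-1|,|2V-1|)$, where
$(U,V)\sim C$. The \emph{unfolding} $\unfold D$ of a copula $D$ is the law of
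$\bigl(\frac{1+\varepsilon S}2,\frac{1+\varepsilon T}2\bigr)$, where
$(S,T)\sim D$ and $\varepsilon$ is a fair sign independent of $(S,T)$.
\end{definition}

Both laws have uniform margins, and $(\unfold D)^{\mathsf F}=D$. The symbol
$\E_D$ indicates that $(S,T)\sim D$.

\begin{proposition}\label{prop:folding}
For every copula $C$,
\begin{equation}\label{eq:folding}
\ARV(C)=\frac2{15}-\frac18\,\E_{\fold C}[(S^2-T^2)^2],
\qquad
\rho(C)\le\bar\rho(C):=1-\frac32\,\E_{\fold C}[(S-T)^2].
\end{equation}
Moreover, $\rho(C)=\bar\rho(C)$ if and only if $2U-1$ and $2V-1$ have the same
sign almost surely. This holds for every unfolding.
\end{proposition}

\begin{proof}
We have $\ARV(C)=\frac14\E[(1-S^2)(1-T^2)]$ and $\rho(C)\le3\,\E[ST]$, with the
stated case of equality. Now use $\E[S^2]=\E[T^2]=\frac13$ and
$\E[S^4]=\E[T^4]=\frac15$.
\end{proof}

\section{Three families of copulas}\label{sec:families}

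\subsection{The parameters}

Let
\begin{equation}\label{eq:P}
P(b,c)=(1-b)^2\bigl[6c(1+2b-c)-(1+b)(1+5b)\bigr]-2(1-c)^3(3c-1-4b).
\end{equation}
This is the polynomial of \cite{ADc}, where it is written in the expanded form
\begin{align*}
&6c^4-20c^3+18c^2-6c+1+b(-8c^3+36c^2-24c+4)\\
&\qquad+b^2(-6c^2-18c+6)+b^3(12c+4)-5b^4.
\end{align*}

\begin{lemma}\label{lem:root}
For $0\le b\le\frac15$, the function $P(b,\cdot)$ is strictly decreasing on
$[\frac12+b,1]$ and has exactly one zero $c(b)$ there. This zero is a
real-analytic function of $b$, with $c(b)>\frac{1+3b}2$, and $c(b)=1$ exactly
when $b=\frac15$.
\end{lemma}

\begin{proof}
If $\frac12+b<c\le1$, then $0\le1-c<\frac{1-b}2$, and so
\[
\partial_cP(b,c)=-6(2c-1-2b)\bigl[(1-b)^2-2(1-c)^2\bigr]<0.
\]
Furthermore,
\[
P\Bigl(b,\frac{1+3b}2\Bigr)=\frac{1+b}8\bigl[4(1-b)^3-(1-3b)^3\bigr]>0,
\qquad
P(b,1)=(1-b)^3(5b-1)\le0.
\]
The intermediate value and implicit function theorems give the claims.
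\end{proof}

Put $c^*=c(0)$. Let $\Theta$ be the set of the pairs $(b,c)$ in the following
table, which also assigns a number $\kappa$ to each pair:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{case}&(b,c)&\kappa\\ \hline
\mathrm{III}&b=0,\quad c^*\le c\le1&c(1+2b-c)\\
\mathrm{II}&0\le b\le\frac15,\quad c=c(b)&c(1+2b-c)\\
\mathrm{I}&\frac15\le b\le1,\quad c=1&\frac16(1+b)(1+5b)
\end{array}
\]
At $(\frac15,1)$ both formulas give $\kappa=\frac25$. The set $\Theta$ is a
simple arc, which runs from $(0,1)$ through $(0,c^*)$ and $(\frac15,1)$ to
$(1,1)$. Throughout,
\[
m=\frac{1+b}2,
\]
so that $b\le m\le c\le1$.

\begin{lemma}\label{lem:kappa}
For $(b,c)\in\Theta$ and $m\le t\le c$,
\begin{equation}\label{eq:kappa}
b(1+b)\le\kappa\le t(1+2b-t).
\end{equation}
\end{lemma}

\begin{proof}
In cases II and III, Lemma~\ref{lem:root} gives $t+c\ge1+2b$. Hence
\[
\kappa-b(1+b)=(c-b)(1+b-c)\ge0,\qquad
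t(1+2b-t)-\kappa=(c-t)(t+c-1-2b)\ge0.
\]
In case I, the first inequality amounts to $6b\le1+5b$. For the second, the
concave function $t(1+2b-t)-\kappa$ equals $\frac1{12}(1-b^2)\ge0$ at $t=m$ and
$\frac16(1-b)(5b-1)\ge0$ at $t=1$.
\end{proof}

\subsection{A construction by nested intervals}

Fix $(b,c)\in\Theta$. For $m\le t\le1$, define an interval of length $1-t$ by
\[
I_t=[\xi_1(t),\xi_2(t)]=
\begin{cases}
[b,\ 2m-t],&m\le t\le c,\\[1mm]
\bigl[\frac\kappa{2t}-\frac{1-t}2,\ \frac\kappa{2t}+\frac{1-t}2\bigr],&c<t\le1.
\end{cases}
\]
The second line occurs only if $c<1$, and then $\kappa/c=1+2b-c\in[0,c]$. It
follows that the two lines agree at $t=c$ and that, for $t>c$,
\[
\xi_1'(t)=\frac12\Bigl(1-\frac\kappa{t^2}\Bigr)>0,\qquad
\xi_2'(t)=-\frac12\Bigl(1+\frac\kappa{t^2}\Bigr)<0.
\]
Thus the intervals shrink continuously from $I_m=[b,m]$ to a point. Let
\[
\tau(s)=\max\{t\in[m,1]:s\in I_t\},\qquad b\le s\le m.
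\]
The function $\tau$ is continuous, being the inverse of $\xi_1|_{[c,1]}$ to the
left of the point $I_1$ and the inverse of $\xi_2$ to its right. We have
$\tau(b)=c$, $\tau(m)=m$, and $\tau>m$ on $(b,m)$. A point $s\in(b,m]$ is
interior to $I_t$ for $t<\tau(s)$, is an endpoint for $t=\tau(s)$, and lies
outside for $t>\tau(s)$.

\begin{lemma}\label{lem:product}
The product $s\tau(s)$ is strictly increasing on $[b,m]$.
\end{lemma}

\begin{proof}
As $s$ increases, $t=\tau(s)$ rises from $c$ to $1$, falls back to $c$, and then
falls to $m$; the first two stages are absent if $c=1$. In the three stages,
$st$ equals
\[
\frac{\kappa-t(1-t)}2,\qquad\frac{\kappa+t(1-t)}2,\qquad m^2-(t-m)^2,
\]
respectively. Since $t\ge m\ge\frac12$, each expression increases strictly
during its stage.
\end{proof}

The set $\{\tau\ge t\}=I_t$ has length $1-t$, so $\tau$ carries Lebesgue measure
on $[b,m]$ to Lebesgue measure on $[m,1]$. Consequently,
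\begin{equation}\label{eq:D}
\int f\,dD_{b,c}=\int_0^bf(s,s)\,ds
+\int_b^m\bigl[f(s,\tau(s))+f(\tau(s),s)\bigr]\,ds
\end{equation}
defines a copula $D_{b,c}$. Different pairs in $\Theta$ give different copulas,
because $b$ is the mass of the diagonal and $c=\tau(b)$.

\subsection{Families I, II and III}

Substituting $s=\xi_i(t)$ on the curved pieces, we can rewrite \eqref{eq:D} as
\begin{equation}\label{eq:D-explicit}
\begin{split}
\int f\,dD_{b,c}={}&\int_0^bf(s,s)\,ds+\int_{1+b-c}^cf(s,1+b-s)\,ds\\
&+\sum_{i=1}^2(-1)^{i-1}\int_c^1\xi_i'(t)
\bigl[f(\xi_i(t),t)+f(t,\xi_i(t))\bigr]\,dt,
\end{split}
\end{equation}
which is the definition used in \cite{ADc}. The three families of that paper are
the unfoldings
\[
C^{\mathrm I}_a=\unfold{D_{1-2a,1}},\qquad
C^{\mathrm{II}}_{b,c(b)}=\unfold{D_{b,c(b)}},\qquad
C^{\mathrm{III}}_c=\unfold{D_{0,c}},
\]
for $0\le a\le\frac25$, $0\le b\le\frac15$ and $c^*\le c\le1$. In particular,
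$C^{\mathrm I}_a$ is the shuffle of Min that reverses each of $[0,a]$ and
$[1-a,1]$ and fixes the points in between.

For $\theta=(b,c)\in\Theta$, write
\[
\alpha_\theta=\ARV(\unfold{D_\theta}),\qquad r_\theta=\rho(\unfold{D_\theta}).
\]
The last sum in \eqref{eq:D-explicit} vanishes when $c=1$, so we may put
$\kappa=c(1+2b-c)$ in it in all cases. For a polynomial $f$, the right-hand side
is then real-analytic in $(b,c)$. By \eqref{eq:folding}, $\alpha_\theta$ and
$r_\theta$ are therefore continuous on $\Theta$ and analytic along each of its
three parts. For $c=1$ and $b=1-2a$ we find $\E[(S-T)^2]=\frac13(1-b)^3$ and
$\E[(S^2-T^2)^2]=\frac13(1+b)^2(1-b)^3$, that is,
\begin{equation}\label{eq:shuffle}
\alpha_{(b,1)}=\frac2{15}-\frac43(1-a)^2a^3,\qquad r_{(b,1)}=1-4a^3.
\end{equation}
The endpoints $(0,1)$ and $(1,1)$ of $\Theta$ thus give the points
$(\frac{11}{120},\frac12)$ and $(\frac2{15},1)$.

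\section{The exact boundary and the main result}\label{sec:main}

The three parts of $\Theta$ produce the arcs
\begin{align*}
\Gamma^{\mathrm{III}}&=\bigl\{\bigl(\ARV(C^{\mathrm{III}}_c),\rho(C^{\mathrm{III}}_c)\bigr):c^*\le c\le1\bigr\},\\
\Gamma^{\mathrm{II}}&=\bigl\{\bigl(\ARV(C^{\mathrm{II}}_{b,c(b)}),\rho(C^{\mathrm{II}}_{b,c(b)})\bigr):0\le b\le\tfrac15\bigr\},\\
\Gamma^{\mathrm I}&=\bigl\{\bigl(\ARV(C^{\mathrm I}_a),\rho(C^{\mathrm I}_a)\bigr):0\le a\le\tfrac25\bigr\}.
\end{align*}

\begin{theorem}[Anzilli and Durante {\cite[Theorem~4.1]{ADc}}]\label{thm:main}
There is a continuous, concave and strictly increasing function $r^*$ on
$[\frac{11}{120},\frac2{15}]$ such that
\[
\A=\Bigl\{(\alpha,r)\in\R^2:\ \frac{11}{120}\le\alpha\le\frac2{15},\quad
|r|\le r^*(\alpha)\Bigr\}.
\]
Its graph is $\Gamma^{\mathrm{III}}\cup\Gamma^{\mathrm{II}}\cup\Gamma^{\mathrm I}$,
and the arcs follow one another in this order from left to right. The flips of
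the copulas that generate these arcs generate the lower boundary.
\end{theorem}

The proof also identifies all the extremal copulas.

\begin{corollary}\label{cor:unique}
For each $\alpha\in[\frac{11}{120},\frac2{15}]$, exactly one copula $C$
satisfies $\ARV(C)=\alpha$ and $\rho(C)=r^*(\alpha)$.
\end{corollary}

Both statements are proved in Appendix~\ref{app:proof}.

\section{Concluding remarks}\label{sec:conclusions}

The three families have to be told apart only in two short computations, those
of Lemma~\ref{lem:kappa} and Lemma~\ref{lem:potential}(b). The inequality in two
variables, Lemma~\ref{lem:slack}, is proved once for all of them, the endpoint
$\kappa=0$ included.

Corollary~\ref{cor:unique} also explains why Family~I stops at $a=\frac25$. The
shuffles defined in the same way for $\frac25<a<\frac12$ correspond to pairs
$(b,1)$ with $0<b<\frac15$. Since $c(b)<1$ for these $b$, they belong to none of
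the three families, and so they miss the upper boundary. In \cite{ADc} this
fact is obtained by a separate perturbation argument.

\appendix

\section{Proof of the main result}\label{app:proof}

\subsection{The supporting cost and its potential}

Fix $(b,c)\in\Theta$ and consider the symmetric cost
\[
k(s,t)=\frac14(s^2-t^2)^2-\frac\kappa2(s-t)^2.
\]
For $\kappa>0$ this is the cost of \cite{ADc}, rescaled and changed by functions
of one variable so that it vanishes on the diagonal. We shall prove the
following.

\begin{proposition}\label{prop:optimal}
The copula $D_{b,c}$ is the unique maximizer of $\E_D[k(S,T)]$ over
$D\in\mathcal C$.
\end{proposition}

The derivative of $k$ in its second argument is
$k_2(s,t)=(t-s)\bigl(t(s+t)-\kappa\bigr)$, and
\begin{equation}\label{eq:factor}
k_2(p,t)-k_2(s,t)=(p-s)\bigl(\kappa-t(s+p)\bigr).
\end{equation}
We choose for each $t$ a point $p(t)$ coupled with it, and integrate:
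\[
p(t)=\begin{cases}t,&0\le t<b,\\ \tau(t),&b\le t\le m,\\ \xi_2(t),&m\le t\le1,\end{cases}
\qquad\qquad
\phi(t)=\int_m^tk_2(p(v),v)\,dv.
\]
The \emph{slack} of the potential $\phi$ is
\[
G(s,t)=\phi(s)+\phi(t)-k(s,t).
\]
It is symmetric and continuous, and $G(m,m)=0$. It is of class $C^1$ on
$[b,1]^2$, because $p$ is continuous on $[b,1]$. By \eqref{eq:factor},
\begin{equation}\label{eq:Gt}
\partial_tG(s,t)=(p(t)-s)\bigl(\kappa-st-tp(t)\bigr),\qquad t\ne b.
\end{equation}

Suppose that $s>b$ and $t\ge m$. For $t>c$, the last factor in \eqref{eq:Gt}
equals $t(\xi_1(t)-s)$. For $t\le c$, it equals $\kappa-t(1+2b-t)+t(b-s)$, which
is negative by \eqref{eq:kappa}. In both cases it has the sign of $\xi_1(t)-s$.
Hence
\begin{equation}\label{eq:sign}
\sgn\partial_tG(s,t)=\sgn\bigl[(s-\xi_1(t))(s-\xi_2(t))\bigr],
\qquad b<s\le1,\quad m\le t\le1.
\end{equation}

\begin{lemma}\label{lem:potential}
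The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ vanishes on the graph of $\tau$.
\item $\phi(b)\ge0$, and if $b>0$ then $\phi=0$ on $[0,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t=\tau(s)$ with $s>b$. Then $\partial_tG(s,t)=0$ by \eqref{eq:sign}.
Also $\partial_sG(s,t)=0$ by \eqref{eq:Gt} and symmetry, since $p(s)=t$. The
graph is a piecewise smooth arc ending at $(m,m)$, so $G=G(m,m)=0$ along it.

(b) On $[m,c]$ the potential coincides with the polynomial
\[
q(t)=\int_m^tk_2(2m-v,v)\,dv=(t-m)^2\Bigl(\frac{2m(m+2t)}3-\kappa\Bigr).
\]
Since $G(b,c)=0$ by (a), we have $\phi(b)=F(c)$, where $F(t)=k(b,t)-q(t)$.
Substitution and \eqref{eq:factor} give
\[
F(1)=\frac{(1-b)^2}{24}\bigl[(1+b)(1+5b)-6\kappa\bigr],\qquad
F'(t)=-(1-t)\bigl[\kappa-t(1+2b-t)\bigr].
\]
In case I, $\phi(b)=F(1)=0$. In cases II and III,
\begin{align*}
\phi(b)&=F(1)+\int_c^1(1-t)(t-c)(t+c-1-2b)\,dt\\
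&=F(1)+\frac{(1-c)^3(3c-1-4b)}{12}=-\frac{P(b,c)}{24}.
\end{align*}
By Lemma~\ref{lem:root}, this is zero in case II and non-negative in case III,
where $b=0$. Finally, $\phi$ is constant on $[0,b]$ because $k_2(t,t)=0$.
\end{proof}

\subsection{Extremality of the three families}

\begin{lemma}\label{lem:slack}
We have $G\ge0$ on $[0,1]^2$. For $s,t\ne b$, equality holds if and only if
$s=t<b$ or one of the points $(s,t)$, $(t,s)$ lies on the graph of $\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:potential}, $G$ vanishes at the listed points. Steps 1 and 2,
together with symmetry, cover the square $[b,1]^2$. In them we assume $b<1$,
since otherwise this square is the single point $(m,m)$.

\medskip\noindent
\emph{Step 1: the rectangle $[b,1]\times[m,1]$.} For $s>b$, formula
\eqref{eq:sign} says that $G(s,\cdot)$ decreases strictly while $s$ is interior
to $I_t$ and increases strictly once $s$ has left $I_t$. If $b<s\le m$, its only
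minimum point in $[m,1]$ is therefore $\tau(s)$, where it is zero. If $s>m$,
then $s$ lies in no $I_t$, so $G(s,t)\ge G(s,m)=G(m,s)>0$ by the previous case.
By continuity, $G\ge0$ for $s=b$ as well.

\medskip\noindent
\emph{Step 2: the square $[b,m]^2$.} Let $b\le s\le m$ and $b<t<m$. As
$\tau(t)>m\ge s$, the derivative \eqref{eq:Gt} has the sign of
$\kappa-st-t\tau(t)$. This is strictly decreasing in $t$ by
Lemma~\ref{lem:product}. So the derivative vanishes at most once and can only
change from positive to negative, whence
\begin{equation}\label{eq:qc}
G(s,t)>\min\{G(s,b),G(s,m)\}.
\end{equation}
We know that $G(s,m)\ge0$ by Step 1 and that $G(b,b)=2\phi(b)\ge0$. Taking $s=b$
in \eqref{eq:qc}, we get $G(b,\cdot)\ge0$ on $[b,m]$. By symmetry $G(s,b)\ge0$,
and now \eqref{eq:qc} gives $G(s,t)>0$ for every $s\in[b,m]$.

\medskip\noindent
\emph{Step 3: the remaining points off the diagonal.} By symmetry, let
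$t<\min\{s,b\}$. Then $t(s+t)<b(1+b)\le\kappa$ by \eqref{eq:kappa}, so
\[
\partial_tG(s,t)=(t-s)\bigl(\kappa-t(s+t)\bigr)<0.
\]
Hence $G(s,t)>G(s,s)=0$ if $s<b$, and $G(s,t)>G(s,b)\ge0$ if $s\ge b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
For every copula $D$,
\[
\E_D[k(S,T)]=2\int_0^1\phi(t)\,dt-\E_D[G(S,T)].
\]
By Lemma~\ref{lem:slack} and \eqref{eq:D}, the last expectation is non-negative
and vanishes for $D_{b,c}$, which is thus a maximizer. Under any maximizer $D$,
we have $G(S,T)=0$ almost surely, so that almost surely exactly one of the
events
\[
\{S=T<b\},\qquad\{b<S<m,\ T=\tau(S)\},\qquad\{b<T<m,\ S=\tau(T)\}
\]
occurs. Since $\tau\ge m$, they agree up to null sets with $\{S<b\}$,
$\{b<S<m\}$ and $\{b<T<m\}$. As $S$ and $T$ are uniform, $D$ is given by
\eqref{eq:D}.
\end{proof}

\subsection{Completion of the proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
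Let $\theta\in\Theta$ and $C\in\mathcal C$. By \eqref{eq:folding},
\[
3\,\E_{\fold C}[k(S,T)]=\kappa\bar\rho(C)-6\,\ARV(C)+\frac45-\kappa.
\]
Comparing $C$ with $\unfold{D_\theta}$ by Proposition~\ref{prop:optimal}, we
obtain
\begin{equation}\label{eq:support}
\kappa\bigl(\bar\rho(C)-r_\theta\bigr)\le6\bigl(\ARV(C)-\alpha_\theta\bigr),
\end{equation}
with equality only if $\fold C=D_\theta$. In that case $\ARV(C)=\alpha_\theta$
and $\bar\rho(C)=r_\theta$. Since $\kappa\ge0$ and $\rho\le\bar\rho$, it follows
that
\begin{equation}\label{eq:pareto}
\ARV(C)\le\alpha_\theta,\ \ \rho(C)\ge r_\theta
\quad\Longrightarrow\quad
\fold C=D_\theta,\ \ \ARV(C)=\alpha_\theta,\ \ \rho(C)=r_\theta.
\end{equation}

For $\theta=(0,1)$ we have $\kappa=0$, and \eqref{eq:support} reads
$\ARV(C)\ge\frac{11}{120}$. The bound $\ARV(C)\le\frac2{15}$ is visible in
\eqref{eq:folding}.

The continuous map $\theta\mapsto\alpha_\theta$ is injective. Indeed, if
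$\alpha_{\theta'}=\alpha_\theta$ and, say, $r_{\theta'}\ge r_\theta$, then
\eqref{eq:pareto} gives $D_{\theta'}=D_\theta$, and so $\theta'=\theta$. In view
of the endpoint values in \eqref{eq:shuffle}, this map is a homeomorphism of the
arc $\Theta$ onto $[\frac{11}{120},\frac2{15}]$, and it increases as $\theta$
runs through cases III, II and I. Thus $r^*(\alpha_\theta)=r_\theta$ defines a
continuous function whose graph consists of $\Gamma^{\mathrm{III}}$,
$\Gamma^{\mathrm{II}}$ and $\Gamma^{\mathrm I}$, in this order.

By \eqref{eq:pareto}, $r^*(\alpha)$ is the largest value of $\rho$ among the
copulas with $\ARV=\alpha$, and $r^*(\alpha)<r_\theta$ whenever
$\alpha<\alpha_\theta$. So $r^*$ is the upper boundary of $\A$ and is strictly
increasing. Finally, $\A$ is convex and flipping reflects it in the horizontal
axis. Hence $r^*$ is concave, the section of $\A$ over $\alpha$ is
$[-r^*(\alpha),r^*(\alpha)]$, and its lower endpoint is attained by the flipped
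copula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $(U,V)\sim C$, where $\ARV(C)=\alpha_\theta$ and $\rho(C)=r_\theta$. By
\eqref{eq:pareto}, $\fold C=D_\theta$, and hence $\rho(C)=\bar\rho(C)$.
Proposition~\ref{prop:folding} then gives $2U-1=\varepsilon S$ and
$2V-1=\varepsilon T$ with a common sign $\varepsilon$. Because $U$ and $V$ are
uniform, $\varepsilon$ is fair, independent of $S$, and independent of $T$. For
a bounded Borel function $f$, formula \eqref{eq:D} shows that, almost surely,
\[
f(S,T)=f(S,p(S))\,\mathbf 1_{\{S<m\}}+f(\tau(T),T)\,\mathbf 1_{\{b<T<m\}}.
\]
This is a function of $S$ plus a function of $T$, so $\E[\varepsilon f(S,T)]=0$.
Therefore $\varepsilon$ is independent of the pair $(S,T)$, and
$C=\unfold{D_\theta}$.
\end{proof}

\end{document}
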